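\documentclass[11pt,a4paper]{article}
\usepackage{a4wide}
\usepackage{latexsym}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}
\newtheorem{exam}[theo]{Example}

\newenvironment{proof1}{\medskip\par\noindent{\bf Proof.}}{\hfill $\Box$
\medskip\par}

\def\C{\mathbb{C}}
\def\N{\mathbb{N}}
\def\R{\mathbb{R}}
\def\M{\mathbb{M}}
\def\AM{\mathcal{A}_{\mathbb{M}}}
\def\eps{\varepsilon}
\def\ga{\gamma}
\def\ph{\varphi}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{A Denjoy--Carleman theorem for ultraholomorphic classes\\ on Whitney regular Jordan domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

{\small
\begin{center}
{\bf Abstract}
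\end{center}

We determine, for every weight sequence and every Whitney regular Jordan domain, whether the Carleman ultraholomorphic class contains a nontrivial function that is flat at a given boundary point. The criterion is an explicit scalar recursion built from the Riemann map, and it rests on a converse to Bang's lemma. It yields a Salinas--Korenbljum theorem for all Lipschitz domains, an area test for strongly regular sequences in sectorial regions with possibly fractal boundary, and an exact condition of a different kind for cusps.\par
}

\bigskip

\section{Introduction}

Let $G$ be a plane domain with $0\in\partial G$, and let $\M=(M_n)_{n\in\N_0}$ be a logarithmically convex sequence whose quotients $m_n=M_{n+1}/M_n$ tend to infinity. The Carleman ultraholomorphic class $\AM(G)$ is formed by the holomorphic functions $f$ such that $|f^{(n)}|\le CA^nn!M_n$ throughout $G$ for some $C,A>0$. Such a function is flat at $0$ if all its derivatives tend to zero there. The class is quasianalytic at $0$ if it has no nontrivial flat element, that is, if its members are determined by their asymptotic expansions. The purpose of this paper is to decide, in terms of $\M$ and of the geometry of $G$, when this happens. We begin by reviewing what is known.

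For an interval in place of $G$, the Denjoy--Carleman theorem~\cite{Carleman} gives the condition $\sum_n((n+1)m_n)^{-1}=\infty$. For a sector of opening $\pi\ga$, B. Rodr\'\i guez-Salinas~\cite{Salinas} and B. I. Korenbljum~\cite{Korenbljum} found the condition
\begin{equation}\label{eqSK}
\sum_{n=0}^\infty\big((n+1)m_n\big)^{-1/(\ga+1)}=\infty;
\end{equation}
see also L. Carleson~\cite{Carleson} for the disc, and A. A. Borichev~\cite{Borichev} for an approach through asymptotically holomorphic functions. Starting from (\ref{eqSK}), J. Sanz~\cite{Sanz} computed the optimal opening for the strongly regular sequences of V. Thilliez~\cite{Thilliez}, and used proximate orders to construct flat functions, with non-uniform asymptotics, in sectors of that opening. The injectivity problem in sectors was completed in~\cite{JSS}.

Beyond sectors, R. S. Yulmukhametov~\cite{Yulmukhametov} obtained an explicit criterion for convex domains. For Jordan domains with rectifiable boundary, K. V. Trunov and R. S. Yulmukhametov~\cite{TY} (see also~\cite{NTY}) reduced the question to the solvability of a Dirichlet problem with unbounded data. R. A. Gaisin treated domains that are close to, or comparable with, an angle~\cite{Gaisin1}, and gave a criterion that is universal for the family of weakly uniform domains~\cite{Gaisin2}. We know of no explicit criterion for a given Lipschitz domain in general, nor for domains with fractal boundary.

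The difficulty is the lack of conformal invariance. If one only asks for a uniform asymptotic expansion at $0$, flatness is a bound on $|f|$, and the problem is solved by a logarithmic integral against harmonic measure; in a sector this gives $\sum_nm_n^{-1/\ga}=\infty$ (see~\cite{Mandelbrojt,JSS}), which is not (\ref{eqSK}). Bounds on the derivatives constrain $f$ near every boundary point, so the whole boundary enters the problem, at all scales.

We solve the problem for all sequences $\M$ as above and all bounded Jordan domains that are regular in the sense of H. Whitney~\cite{Whitney}, meaning that the inner and Euclidean distances are comparable. This is the standard hypothesis under which bounded derivatives define Whitney jets on $\overline G$. It allows Lipschitz domains, quasidiscs and arbitrarily thin outward cusps. We do not assume moderate growth, derivation closedness or the existence of a proximate order.

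The first step is a converse to a lemma of T. Bang~\cite{Bang}. His proof of the uniqueness part of the Denjoy--Carleman theorem attaches to $f$ a function, measuring how small the jet of $f$ is, which satisfies a first order differential inequality (see F. Nazarov, M. Sodin and A. Volberg~\cite[\S 2 and \S 5.1]{NSV}). We construct a variant $u$ of this function that is superharmonic and satisfies $|\nabla u|\le Cu/\delta(u)$, where $1/\delta$ is the inverse of the function $M(r)=\sup_n\log(r^n/M_n)$. Theorem~\ref{teorBang} shows that there is no further obstruction: flat functions exist if, and only if, some positive superharmonic function obeying this inequality tends to infinity at $0$. The same holds for flatness on any closed subset of $\partial G$.

The second step eliminates $u$. Let $\ph$ map the strip $|y|<\pi/2$ conformally onto $G$, with $\ph(+\infty)=0$, and put $d(w)=\dist(\ph(w),\partial G)$. Our main result, Theorem~\ref{tpral}, states that $\AM(G)$ is quasianalytic at $0$ if, and only if, for every small $c>0$ the sequence
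$$
v_0=\frac1c,\qquad v_{n+1}=v_n+\min\Big\{1-c\,|T_n|,\ \frac{d(n)}{c\,\delta(e^{v_n})}\Big\}
$$
is bounded, where $|T_n|$ is the area of $\{x+iy:\ n\le x<n+1,\ e^{v_n}\cos y\le M(c/d(x+iy))\}$.

In Section~\ref{sectappl} the recursion is solved in three situations. For strongly regular sequences and domains containing a sector with vertex at $0$, it reduces to the finiteness of an area (Theorem~\ref{teorarea}); for self-similar boundaries the threshold is then given by the integral means of $1/\ph'$ (Example~\ref{examfractal}). For Lipschitz domains and arbitrary $\M$ it reduces to an integral that contains (\ref{eqSK}) (Theorem~\ref{teorLip}). In the cusp $|\Im z|<(\Re z)^{1+a}$, flat functions exist exactly when the tail of the Denjoy--Carleman series is $O((\log n)^{-1/a})$ (Theorem~\ref{teorcusp}).

All our domains lie in the plane, so only openings smaller than $2\pi$ are recovered in (\ref{eqSK}). Domains that are not Whitney regular, such as those with inward cusps, are not treated. In particular, neither our class of domains nor that of~\cite{TY} contains the other.

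\section{Preliminaries}

\subsection{Notation}

We write $\N_0=\{0,1,2,\dots\}$, $D(z,r)$ for an open disc, $|T|$ for the area of a plane set, and $s^+=\max\{s,0\}$. The letter $C$ denotes positive constants that may change from line to line, and $A\asymp B$ means $A/C\le B\le CA$.

\subsection{Weight sequences and associated functions}

\begin{defi}
A sequence $\M=(M_n)_{n\in\N_0}$ of positive numbers is a \textit{weight sequence} if $M_0=1$ and the quotients $m_n=M_{n+1}/M_n$ are nondecreasing and tend to infinity. It is \textit{strongly non-quasianalytic} if there is $B>0$ with
\begin{equation}\label{eqsnq}
\sum_{\ell\ge n}\frac{1}{(\ell+1)m_\ell}\le\frac{B}{m_n},\qquad n\in\N_0.
\end{equation}
\end{defi}

Strongly regular sequences satisfy (\ref{eqsnq}) by definition. Throughout, $\M$ is an arbitrary weight sequence. With $\nu(r)=\#\{n:m_n\le r\}$, its associated function is (see~\cite{Mandelbrojt})
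\begin{equation}\label{eqM}
M(r)=\sup_{n\in\N_0}\log\frac{r^n}{M_n}=\int_0^r\frac{\nu(s)}{s}\,ds .
\end{equation}
It is convex in $\log r$, vanishes on $(0,m_0]$, equals $n\log r-\log M_n$ on $[m_{n-1},m_n]$, and maps $[m_0,\infty)$ homeomorphically onto $[0,\infty)$. We define a decreasing homeomorphism $\delta:[0,\infty)\to(0,1/m_0]$ by $M(1/\delta(\lambda))=\lambda$. For $\lambda,r>0$ one has
\begin{equation}\label{eqdelta}
\lambda\le M(1/r)\iff r\le\delta(\lambda),\qquad\quad \lambda\ge M(1/r)\iff r\ge\delta(\lambda).
\end{equation}

\subsection{Regular domains and ultraholomorphic classes}

\begin{defi}
A bounded Jordan domain $G\subset\C$ is \textit{regular} if there is $Q\ge1$ such that any $z,z'\in G$ can be joined in $G$ by a path of length at most $Q|z-z'|$.
\end{defi}

Throughout, $G$ is a regular domain.

\begin{defi}
$\AM(G)$ is the set of holomorphic functions $f$ in $G$ for which there are $C,A>0$ with $|f^{(n)}(z)|\le CA^nn!M_n$ for all $z\in G$ and $n\in\N_0$. Such an $f$ is \textit{flat} on $E\subset\partial G$ if every $f^{(n)}$, $n\in\N_0$, tends to zero at every point of $E$. The class is \textit{quasianalytic} at a boundary point if only the zero function is flat at that point.
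\end{defi}

\begin{lemma}\label{lemadisc}
Let $\kappa=1/(20Q)$. For every $\xi\notin G$ and $r>0$, the disc $D(\xi,r)$ contains a disc of radius $\kappa r$ that does not meet $G$.
\end{lemma}

\begin{proof1}
Suppose not. Divide the circle $|z-\xi|=r/2$ by points $\xi_j$ into arcs of length at most $\kappa r$, choose $z_j\in G\cap D(\xi_j,\kappa r)$, and join $z_j$ to $z_{j+1}$ in $G$ by a path of length at most $3Q\kappa r$. This path and the corresponding arc both lie in $D(\xi_j,r/5)$, which omits $\xi$. The resulting closed curve in $G$ therefore winds once around $\xi$. This is impossible, since $G$ is simply connected.
\end{proof1}

\subsection{The Riemann map}\label{subsectRiemann}

When a single boundary point is studied, it will be $0$. Let $\Sigma=\{w=x+iy:|y|<\pi/2\}$, and fix a conformal map $\ph:\Sigma\to G$ whose homeomorphic extension to the boundary sends $+\infty$ to $0$. For $w=x+iy\in\Sigma$ we put
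$$
t(w)=\frac\pi2-|y|,\qquad d(w)=\dist(\ph(w),\partial G),
$$
so that $2t(w)/\pi\le\cos y\le t(w)$. We will use the following classical facts (see~\cite{GM,Pommerenke}). By Koebe's theorem,
\begin{equation}\label{eqKoebe}
\tfrac12|\ph'(w)|\cos y\le d(w)\le2|\ph'(w)|\cos y,\qquad\text{so}\qquad |\nabla\log d|\le\frac{2}{\cos y}\le\frac{\pi}{t}\quad\text{a.e.}
\end{equation}
By Harnack's inequality, a positive harmonic function $U$ in $\Sigma$ satisfies
\begin{equation}\label{eqHarnack}
|U'(x)|\le U(x),\qquad U(x+iy)\ge\tfrac12U(x)\cos y,
\end{equation}
where $U'$ is the derivative along the real axis. By Beurling's projection theorem, the harmonic measure $\omega$ of $G$ satisfies, with an absolute constant,
\begin{equation}\label{eqBeurling}
\omega\big(\ph(w),\,\partial G\setminus D(\ph(w),Ld(w))\big)\le CL^{-1/2},\qquad L\ge1 .
\end{equation}

The next lemma is also classical; its second part is a form of the Gehring--Hayman theorem. We include the short proof.

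\begin{lemma}\label{lemalength}
\begin{itemize}
\item[(i)] For every $a\in(0,1]$ there is $k(a)>0$ with the following property. If $w\in\Sigma$ and a path $\Gamma\subset\Sigma\cap D(w,2t(w))$ has diameter at least $a\,t(w)$, then $\ph(\Gamma)$ has length at least $k(a)d(w)$.
\item[(ii)] If $w,w'\in\Sigma$, and $J$ is the interval with endpoints $x=\Re w$ and $\Re w'$, then
$$
\sup_Jd+\int_Jd(s)\,ds\le C\big(d(x)+|\ph(w)-\ph(w')|\big).
$$
\end{itemize}
\end{lemma}

\begin{proof1}
(i) The map $\psi(w')=(e^{w'}-e^w)/(e^{w'}+e^{\overline w})$ sends $\Sigma$ onto the unit disc, and $\Gamma$ onto a path $\Gamma'$ of diameter at least $a/C$. Put $f=\ph\circ\psi^{-1}$, so that $|f'(0)|\ge d(w)$, and let $\ell$ be the length of $f(\Gamma')$. If $\Gamma'$ meets $\{|\zeta|\le3/4\}$, then a piece of it of length at least $\min\{a/C,1/8\}$ lies in $\{|\zeta|\le7/8\}$, where $|f'|\ge|f'(0)|/C$, and we are done. Otherwise, by Koebe's theorem, $f(\Gamma')$ is at distance at least $|f'(0)|/C$ from $f(\{|\zeta|\le1/2\})$. The extremal distance between these two sets is then at least $(2\pi)^{-1}\log(|f'(0)|/(C\ell))$. On the other hand, the extremal distance in the unit disc between two continua of diameter at least $a/C$ is bounded above in terms of $a$. This proves (i).

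(ii) Join $\ph(w)$ to $\ph(w')$ by a path of length at most $Q|\ph(w)-\ph(w')|$. For each unit interval $I\subset J$, the preimage of this path crosses the rectangle $\{\zeta\in\Sigma:\Re\zeta\in I\}$. By (i), applied at the midpoint of $I$, and by (\ref{eqKoebe}), the image of the crossing has length at least $C^{-1}\int_Id$. Now split $J$ into unit intervals and a shorter one adjacent to $x$, and use (\ref{eqKoebe}) for the latter and for the supremum.
\end{proof1}

\section{Flat functions via superharmonic functions}

We first describe the functions that will measure flatness.

\begin{defi}\label{defiBang}
Let $u:G\to(0,\infty)$.
\begin{itemize}
\item[(i)] $u$ satisfies \textit{Bang's inequality} if it is locally Lipschitz and, for some $A>0$, $|\nabla u|\le Au/\delta(u)$ almost everywhere.
\item[(ii)] $u$ is \textit{slowly oscillating} if for every $\eta>0$ there is $\eps>0$ such that
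$$
\Big|\log\frac{u(z')}{u(z)}\Big|\le\eta\qquad\text{whenever } z,z'\in G,\ |z'-z|\le\eps\,\delta(u(z)).
$$
\end{itemize}
\end{defi}

\begin{rema}\label{remaBang}
If $u$ satisfies Bang's inequality, integration along paths gives
$$
\Big|\int_{u(z)}^{u(z')}\frac{\delta(\lambda)}{\lambda}\,d\lambda\Big|\le AQ|z-z'|,\qquad z,z'\in G.
$$
If $0<\eta\le\log2$ and $|\log(u(z')/u(z))|>\eta$, the left-hand side exceeds $\eta\,\delta(2u(z))$. Hence $2u$ is slowly oscillating. Also, with $c_0=(\log 2)/(AQ)$,
\begin{equation}\label{eqhalf}
u(z)\ge\lambda>0\quad\Longrightarrow\quad u\ge\lambda/2\ \text{ in } G\cap D(z,c_0\delta(\lambda)).
\end{equation}
\end{rema}

\begin{theo}[Bang's lemma and its converse]\label{teorBang}
Let $\M$ be a weight sequence, $G$ a regular domain and $E\subset\partial G$ a nonempty closed set. The following statements are equivalent:
\begin{itemize}
\item[(i)] $\AM(G)$ contains a nontrivial function that is flat on $E$.
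\item[(ii)] There is a positive superharmonic function in $G$ that satisfies Bang's inequality and tends to infinity at every point of $E$.
\item[(iii)] There is a positive, slowly oscillating, superharmonic function in $G$ that is unbounded near every point of $E$.
\item[(iv)] There is a holomorphic function $F$ in $G$ such that $\Re F$ has the properties in (ii), and $e^{-F}$ belongs to $\AM(G)$ and is flat on $E$.
\end{itemize}
\end{theo}

\begin{proof1}
(iv)$\implies$(i) is trivial, and (ii)$\implies$(iii) is contained in Remark~\ref{remaBang}.

\smallskip\noindent
(i)$\implies$(ii) Let $f\ne0$ be flat on $E$. After multiplying $f$ by a constant, we may choose $A$ so that
$$
f_n(z):=\frac{|f^{(n)}(z)|}{A^nn!}\le e^{-n-1}M_n,\qquad z\in G,\ n\in\N_0 .
$$
Put $\lambda_n=M(m_n)$ and $g_n(\lambda)=\lambda+n\log\delta(\lambda)$. Thus $g_n(M(r))=M(r)-n\log r$ for $r\ge m_0$. The function $-\log\delta$ is concave, being the inverse of an increasing convex function. So $g_n$ is convex, with slopes at most $1$. By (\ref{eqM}), $g_n$ increases strictly on $[\lambda_n,\infty)$ from $-\log M_n$ to $\infty$, and $g_{n+1}=-\log M_{n+1}$ on $[\lambda_n,\lambda_{n+1}]$. Let $\psi_n:[-\log M_n,\infty]\to[\lambda_n,\infty]$ be the inverse of $g_n$, which is concave and increasing, and define
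$$
u_n=\psi_n(-\log f_n),\qquad u=\inf_{n\in\N_0}u_n .
$$
Each $u_n$ is continuous with values in $(0,\infty]$, and is superharmonic or identically infinite. We have
\begin{equation}\label{eqgap}
g_n(u_n)-g_n(\lambda_n)\ge n+1,
\end{equation}
and hence $u_n\ge n+1$. At each point of $G$ some $f_n$ is nonzero, so $u$ is locally the minimum of finitely many finite functions $u_n$. Therefore $u$ is positive, locally Lipschitz and superharmonic. Since $u_n\ge n+1$ and each $u_n$ tends to infinity on $E$, so does $u$.

Fix $z\in G$, put $\lambda=u(z)$, and let $n$ be any index with $u_n(z)=\lambda$. By concavity and (\ref{eqgap}), both one-sided derivatives of $\psi_n$ at $g_n(\lambda)$ are at most $\lambda/(n+1)$. Since $u_{n+1}(z)\ge\lambda\ge\lambda_n$ and $g_{n+1}$ is nondecreasing on $[\lambda_n,\infty)$, we have
$$
f_{n+1}(z)\le e^{-g_{n+1}(\lambda)}=f_n(z)/\delta(\lambda).
$$
Consequently,
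$$
\limsup_{z'\to z}\frac{|u_n(z')-u_n(z)|}{|z'-z|}\le\frac{\lambda}{n+1}\Big|\frac{f^{(n+1)}(z)}{f^{(n)}(z)}\Big|=A\lambda\,\frac{f_{n+1}(z)}{f_n(z)}\le\frac{A\lambda}{\delta(\lambda)} .
$$
Near $z$ only these indices contribute to the minimum, so $u$ satisfies Bang's inequality.

\smallskip\noindent
(iii)$\implies$(iv) We will solve a Dirichlet problem with unbounded data in an open set $\Omega\supset G$. The relevance of such problems to quasianalyticity was shown in~\cite{NTY,TY}; the task here is to produce $\Omega$ from $u$ and to prove that the data are integrable.

\smallskip\noindent
\textit{Step 1: the set $\Omega$.} Let $u$ be as in (iii). Let $\eta>0$ be a number depending only on $Q$, to be fixed in Step 2, and let $\eps$ be given by Definition~\ref{defiBang}.(ii). The function
$$
\rho(z)=\sup_{a\in G}\big(\eps\,\delta(u(a))-|z-a|\big)^+,\qquad z\in\C,
$$
is bounded and $1$-Lipschitz. For $a\in G$ we have $\rho(a)\ge\eps\delta(u(a))>0$, so (\ref{eqdelta}) gives
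\begin{equation}\label{eqrho1}
u(a)\ge M(\eps/\rho(a)),\qquad a\in G.
\end{equation}
Any two points of $D(z,\rho(z))$ lie in a common disc $D(a,\eps\delta(u(a)))$ with $a\in G$. Hence
\begin{equation}\label{eqrho2}
u(a')\le e^{2\eta}u(a''),\qquad a',a''\in G\cap D(z,\rho(z)).
\end{equation}
Let $Z=\{\xi\in\partial G:\rho(\xi)=0\}$. By (\ref{eqrho2}), $E\subset Z$. By (\ref{eqrho1}), the positive superharmonic function $u$ tends to infinity on $Z$, so $Z$ has harmonic measure zero in $G$.

With $\kappa$ as in Lemma~\ref{lemadisc} and $\theta=\kappa/10$, we set
$$
\Omega=\{z\in\C:\dist(z,G)<\theta\rho(z)\}.
$$
This bounded open set contains $\overline G\setminus Z$ and does not meet $Z$. On $\overline\Omega\setminus Z$ we have $\rho>0$, and we define there the lower semicontinuous function
$$
u^*(z)=\sup\{u(a):a\in G\cap D(z,\rho(z)/4)\}.
$$
It is finite by (\ref{eqrho2}), and $u\le u^*$ in $G$. From (\ref{eqrho1}), (\ref{eqrho2}) and the Lipschitz property of $\rho$ we obtain
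\begin{equation}\label{equstar}
u^*(z)\ge M\Big(\frac{\eps}{2\rho(z)}\Big),\qquad\quad u^*(z')\le e^{2\eta}u^*(z)\ \text{ if } |z'-z|\le\rho(z)/2 .
\end{equation}

Suppose $\xi\notin G$, $r>0$ and $\rho(\xi)\le4r$. On $D(\xi,r)$ we have $\theta\rho\le5\theta r=\kappa r/2$. So, by Lemma~\ref{lemadisc}, $D(\xi,r)$ contains a disc of radius $\kappa r/2$ that does not meet $\Omega$. By scale invariance there is $p\in(0,1)$, depending only on $Q$, such that:
\begin{itemize}
\item[(P)] For such $\xi$ and $r$, Brownian motion started in $\Omega\cap D(\xi,r)$ leaves $\Omega$ before leaving $D(\xi,2r)$ with probability at least $p$.
\end{itemize}

\noindent
\textit{Step 2: integrability.} Fix $\eta$ so that $q:=(1-p)e^{4\eta}<1$. We run Brownian motion in rounds. A round starting at $z\in\Omega$ has two stages. First we wait until the path is outside $G$, at a point $z_1$; thus $z_1=z$ if $z\notin G$. Almost surely $z_1\in\Omega\setminus G$, because $Z$ has harmonic measure zero. Then we wait until the path leaves $\Omega\cap D(z_1,\rho(z_1)/2)$, at a point $z_2\in\overline\Omega\setminus Z$. If $z_2\in\partial\Omega$ we stop, and otherwise a new round starts at $z_2$.

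For $\xi\in\partial G\setminus Z$, (\ref{eqrho2}) gives $u^*(\xi)\le e^{2\eta}\liminf_{a\to\xi}u(a)$. Since $u$ is positive and superharmonic, Fatou's lemma yields $\mathbb{E}[u^*(z_1)]\le e^{2\eta}u^*(z)$. By (\ref{equstar}), $u^*(z_2)\le e^{2\eta}u^*(z_1)$. By (P), with $\xi=z_1$ and $r=\rho(z_1)/4$, the conditional probability that $z_2\in\Omega$, given $z_1$, is at most $1-p$. Therefore
$$
\mathbb{E}[u^*(z_2)]\le e^{4\eta}u^*(z),\qquad \mathbb{E}[u^*(z_2);\,z_2\in\Omega]\le q\,u^*(z).
$$
By the strong Markov property, the number of rounds is almost surely finite. The last round ends at the point $X$ where the path first leaves $\Omega$, and
$$
h(z):=\mathbb{E}_z[u^*(X)]\le e^{4\eta}u^*(z)\sum_{k=0}^\infty q^k<\infty,\qquad z\in\Omega.
$$
So $h$ is a positive harmonic function in $\Omega$.

\smallskip\noindent
\textit{Step 3: the flat function.} Let $z\in G$ and $R=\dist(z,\partial\Omega)$, and take $\xi\in\partial\Omega$ with $|z-\xi|=R$. Then $\xi\notin G$ and $\theta\rho(\xi)=\dist(\xi,G)\le R$. So (P) applies with $r=R/\theta$, and $\rho\le3R/\theta$ on $D(\xi,2r)$. By (\ref{equstar}),
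\begin{equation}\label{eqlowerh}
h(z)\ge p\,M(c_1/R),\qquad c_1=\eps\theta/6 .
\end{equation}
As $G$ is simply connected, there is a holomorphic function $F$ in $G$ with $\Re F=3h/p$. The germ of $F$ at $z$ continues to $D(z,R)$ with real part $3h/p$. By Harnack's inequality and (\ref{eqlowerh}), this real part is at least $M(c_1/R)$ on $\overline{D(z,R/2)}$. Cauchy's estimates for $f=e^{-F}$ give
$$
|f^{(n)}(z)|\le n!\,(2/R)^ne^{-M(c_1/R)}\le n!\,(2/R)^n\,M_j\,(R/c_1)^j,\qquad n,j\in\N_0 .
$$
The choice $j=n$ shows that $f\in\AM(G)$. Since $R\le\dist(z,E)$, the choice $j=n+1$ shows that $f$ is flat on $E$, and (\ref{eqlowerh}) shows that $\Re F$ tends to infinity on $E$. Finally, (\ref{eqlowerh}) and (\ref{eqdelta}) give $R\ge c_1\delta(\Re F(z))$. So Harnack's bound $|\nabla\Re F(z)|\le2\Re F(z)/R$ implies Bang's inequality.
\end{proof1}

\section{An explicit criterion for quasianalyticity}

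From now on $0\in\partial G$, and we use the notation of Subsection~\ref{subsectRiemann}. For $n\in\mathbb{Z}$, let $R_n=\{x+iy\in\Sigma:n\le x<n+1\}$. For $n\in\N_0$, $c>0$ and $v\in\R$, let
$$
T_n(c,v)=\{w\in R_n: e^v\cos y\le M(c/d(w))\}=\{w\in R_n: d(w)\le c\,\delta(e^v\cos y)\}.
$$

\begin{defi}\label{defiseq}
For $0<c\le1/(2\pi)$, the \textit{characteristic sequence} $v_n=v_n(c)$ is given by $v_0=1/c$ and $v_{n+1}=v_n+\Phi_n(c,v_n)$, where
$$
\Phi_n(c,v)=\min\Big\{1-c\,|T_n(c,v)|,\ \frac{d(n)}{c\,\delta(e^v)}\Big\}.
$$
\end{defi}

\begin{rema}\label{remacomp}
\begin{itemize}
\item[(i)] One may think of $e^{v_n}$ as the largest value that a function as in Theorem~\ref{teorBang}.(iv) can reach at $\ph(n)$. The first entry in $\Phi_n$ is Harnack's bound, diminished because the function cannot vanish on the boundary. The second is Bang's inequality along the real axis.
\item[(ii)] The first entry lies in $[1/2,1]$. Moreover, $\Phi_n$ is nondecreasing in $v$ and nonincreasing in $c$. Hence, if $s_0\le1/c$ and $s_{n+1}-s_n\le\Phi_n(c,s_n)$ for all $n$, then $s_n\le v_n(c)$ for all $n$.
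\end{itemize}
\end{rema}

\begin{theo}[Denjoy--Carleman theorem for regular domains]\label{tpral}
Let $\M$ be a weight sequence and $G$ a regular domain with $0\in\partial G$. The following statements are equivalent:
\begin{itemize}
\item[(i)] $\AM(G)$ is not quasianalytic at $0$.
\item[(ii)] For some $c\in(0,1/(2\pi)]$, the characteristic sequence $(v_n(c))_{n\in\N_0}$ is unbounded.
\end{itemize}
\end{theo}

\begin{proof1}
(i)$\implies$(ii) Theorem~\ref{teorBang}.(iv) provides a positive \emph{harmonic} function $u$ that satisfies Bang's inequality and tends to infinity at $0$. Put $U=u\circ\ph$ and $s_n=1+\log U(n)$, so that $s_n\to\infty$. By Remark~\ref{remacomp}.(ii), it suffices to prove that $s_{n+1}-s_n\le\Phi_n(c,s_n)$ for all $n$ when $c$ is small. In this part the constants $C$ depend neither on $n$ nor on $c$.

By (\ref{eqHarnack}), $U\le e^{s_n}$ on $[n,n+1]$. So Bang's inequality and (\ref{eqKoebe}) give
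\begin{equation}\label{eqnec1}
s_{n+1}-s_n\le C\,d(n)/\delta(e^{s_n}).
\end{equation}

By Herglotz's theorem, $U$ is the sum of $(\alpha_1e^x+\alpha_2e^{-x})\cos y$, with $\alpha_1,\alpha_2\ge0$, and the Poisson integral of a positive measure $\mu$ on $\partial\Sigma$. The density of the absolutely continuous part of $\mu$ is the boundary value of $U$, and the Poisson kernel at $s\pm i\pi/2$ is $(2\pi)^{-1}\cos y/(\cosh(x-s)\mp\sin y)$. Let $\mu_n$ be the mass of $\{\xi\in\partial\Sigma:n-2\le\Re\xi\le n+3\}$. For $x\in[n,n+1]$ we obtain
$$
U(x)-U'(x)\ge\frac1{2\pi}\int_{\partial\Sigma}\frac{1+\tanh(x-\Re\xi)}{\cosh(x-\Re\xi)}\,d\mu(\xi)\ge\frac{\mu_n}{C},
$$
and therefore
\begin{equation}\label{eqnec2}
s_{n+1}-s_n\le1-\frac{\mu_n}{C\,U(n)} .
\end{equation}

Let $w\in T_n(c,s_n)$ and $\lambda=U(n)\cos y/(2e)$. Then $U(w)\ge\lambda$ by (\ref{eqHarnack}), and $d(w)\le c\delta(\lambda)$. By (\ref{eqhalf}), $u\ge\lambda/2$ in the part of $G$ contained in the disc $D(\ph(w),c_0d(w)/c)$. Let $I(w)\subset\partial\Sigma$ be the segment of length $2t(w)$ centered at a boundary point nearest to $w$. On $I(w)$, the Poisson kernel for the point $w$ is at least $1/(Ct(w))$. So, if $c$ is small, (\ref{eqBeurling}) shows that $\ph$ maps at least half of $I(w)$ into that disc. Hence
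$$
\mu(I(w))\ge t(w)\lambda/2\ge U(n)\,t(w)^2/C .
$$
By Vitali's covering lemma there are points $w_j\in T_n(c,s_n)$, with disjoint segments $I(w_j)$, such that every $I(w)$ as above meets some $I(w_j)$ with $t(w)\le2t(w_j)$. Then $T_n(c,s_n)$ is covered by rectangles of areas $12\,t(w_j)^2$, and so $|T_n(c,s_n)|\le C\mu_n/U(n)$. Together with (\ref{eqnec1}) and (\ref{eqnec2}), this gives the desired inequality for small $c$.

\medskip\noindent
(ii)$\implies$(i) Fix $c$ with $v_n=v_n(c)\to\infty$; constants may now depend on $c$. We will construct a function as in Theorem~\ref{teorBang}.(iii). Let $v:\R\to\R$ interpolate $(v_n)$ linearly, with $v=v_0$ on $(-\infty,0]$. Put $T_n=T_n(c,v_n)$ for $n\ge0$, and $T_n=R_n$ for $n<0$. For all $n\in\mathbb{Z}$ and $s\in(n,n+1)$ we have, using (\ref{eqKoebe}) and $v_n\le v(s)$,
\begin{equation}\label{eqv}
0\le v'(s)\le1-c\,|T_n|,\qquad v'(s)\le C\,d(s)/\delta(e^{v(s)}).
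\end{equation}

\smallskip\noindent
\textit{Step 1: a wider strip.} Let $c'=ce^{-\pi}$. Put
$$
T_n'=\{w\in R_n:d(w)\le c'\delta(2e^{v_n}\cos y)\}\quad(n\ge0),\qquad T_n'=R_n\quad(n<0).
$$
If $w\in T_n'$, then (\ref{eqKoebe}) shows that $D(w,t(w)/2)\cap R_n\subset T_n$, and this intersection has area at least $t(w)^2/C$. Define
$$
b_n(s)=\sup_{w\in T_n'}\big(t(w)-|s-\Re w|\big)^+,\qquad b=\sup_{n\in\mathbb{Z}}b_n,
$$
with $b_n=0$ if $T_n'$ is empty. The function $b$ is $1$-Lipschitz with values in $[0,\pi/2]$, and $b_n$ vanishes outside $[n-2,n+3]$. Apply Vitali's lemma to the intervals with center $\Re w$ and radius $t(w)$, for $w\in T_n'$. For the selected points $w_j$ the discs $D(w_j,t(w_j)/2)$ are disjoint, and
$$
\int_\R b_n\le20\sum_jt(w_j)^2\le C|T_n| .
$$
By (\ref{eqv}),
\begin{equation}\label{eqb}
\int_\R e^{-|s-x|}b(s)\,ds\le C\int_\R e^{-|s-x|}(1-v'(s))\,ds=2C\,(1-\overline v'(x)),
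\end{equation}
where $\overline v$ is the convolution of $v$ with $\frac12e^{-|s|}$.

For $\eps_0\in(0,1/2]$, let $\Sigma'=\{x+iy:|y|<\pi/2+\eps_0b(x)\}$. Let $\chi:\Sigma'\to\Sigma$ be a conformal map that is real and increasing on $\R$. The conformal radius of $\Sigma'$ at $x\in\R$ is $2/\chi'(x)$. Since $\Sigma\subset\Sigma'\subset\frac32\Sigma$, we have $2/3\le\chi'\le1$ on $\R$.

The map $w\mapsto\tanh((w-x)/2)$ is univalent in $\frac32\Sigma$, its derivative there is $O(e^{-|\Re w-x|})$, and it sends $\Sigma$ onto the unit disc. It sends $\Sigma'$ onto a domain of conformal radius $1/\chi'(x)$ at the origin. A domain of conformal radius $r$ has area at least $\pi r^2$, so
$$
1-\chi'(x)\le\chi'(x)^{-2}-1\le C\eps_0\int_\R e^{-2|s-x|}b(s)\,ds .
$$
In view of (\ref{eqb}), we may fix $\eps_0$ so that
\begin{equation}\label{eqchi}
\overline v'(x)\le\chi'(x),\qquad x\in\R.
\end{equation}
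The vertical sections of $\Sigma'$ have length at most $3\pi/2$. So Ahlfors' distortion theorem~\cite[Ch.~4]{Ahlfors} gives $\chi(x-20)\le\Re\chi(x+iy)\le\chi(x+20)$, and hence
\begin{equation}\label{eqAhlfors}
|\Re\chi(x+iy)-\chi(x)|\le20,\qquad x+iy\in\Sigma'.
\end{equation}

\smallskip\noindent
\textit{Step 2: a positive harmonic function in $\Sigma'$.} By (\ref{eqchi}), the function $V=\overline v\circ\chi^{-1}$ satisfies $0\le V'\le1$ on $\R$. The kernel $k(\zeta)=1/(2\pi\cosh(\zeta/2))$ is holomorphic and $O(e^{-|\Re\zeta|/2})$ in $\Sigma$. It has positive real part there, and integral $1$ along each horizontal line. Put
$$
W(\zeta)=\int_\R V(s)k(\zeta-s)\,ds,\qquad\zeta\in\Sigma.
$$
Then $W$ is real on $\R$, and $W'(\zeta)=\int V'(s)k(\zeta-s)\,ds$ has real part in $[0,1]$. By the Cauchy--Riemann equations, $|\Im W(\zeta)|\le|\Im\zeta|<\pi/2$. Consequently, with $H=W\circ\chi$, the function
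$$
U=\Re\,e^{H}
$$
is positive and harmonic in $\Sigma'$.

If $\sigma\in\R$ and $|\Re\zeta-\sigma|\le20$, Fubini's theorem gives $|W(\zeta)-V(\sigma)|\le C\int e^{-|s-\sigma|/2}V'(s)\,ds$. By (\ref{eqAhlfors}) we may take $\zeta=\chi(x+iy)$ and $\sigma=\chi(x)$. Changing variables, and using $\chi'\ge2/3$ and the definition of $\overline v$, we obtain
\begin{equation}\label{eqH}
|H(x+iy)-v(x)|\le C\int_\R e^{-|s-x|/3}\,v'(s)\,ds,\qquad x+iy\in\Sigma'.
\end{equation}
In particular $U(x)\ge e^{v(x)}/C$, which tends to infinity as $x\to+\infty$.

For $w=x+iy\in\Sigma$, put $r=\max\{t(w),b(x)\}$ and $t^*=\min\{2r,\pi/2\}$. Let $w^*$ be the point of the segment $[w,x]$ with $t(w^*)=t^*$. Every point of $[w,w^*]$ is at distance at least $\eps_0r/4$ from $\partial\Sigma'$, and this segment has length at most $2r$. By Harnack's inequality and (\ref{eqHarnack}), $U(w)\ge U(w^*)/C\ge e^{v(x)}t^*/C$. So there is $K>0$ such that the positive harmonic function $u=K\,U\circ\ph^{-1}$ in $G$ satisfies
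\begin{equation}\label{equlow}
u(\ph(w))\ge e^{v(x)+1}\,t^*,\qquad w\in\Sigma.
\end{equation}
It is unbounded near $0$, and it remains to prove that it is slowly oscillating.

\smallskip\noindent
\textit{Step 3: slow oscillation.} Let $\eta>0$. We will choose constants $L\ge1$, $\eps_1\in(0,c')$, $a\in(0,1]$ and $\eps\in(0,\eps_1]$, in this order. Let $z=\ph(w)$ and $z'=\ph(w')$ satisfy $|z'-z|\le\eps\delta_z$, where $\delta_z=\delta(u(z))$. We keep the notation $x$, $r$, $t^*$, $w^*$ attached to $w$.

\textit{Case 1: $d(w^*)<\eps_1\delta_z$.} We claim that $t^*=\pi/2$. Otherwise $t^*=2r>b(x)$, so $w^*\notin T_n'$, where $n$ is the integer part of $x$. Then $n\ge0$, and (\ref{equlow}) gives $d(w^*)>c'\delta(2e^{v_n}t^*)\ge c'\delta_z$, a contradiction. Thus $w^*=x$ and $u(z)\ge e^{v(x)+1}$.

Let $J$ be the interval with endpoints $x$ and $\Re w'$, and let $J_L$ be its $L$-neighborhood. By Lemma~\ref{lemalength}.(ii) and (\ref{eqKoebe}), $\int_{J_L}d\le Ce^{2L}\eps_1\delta_z$. By (\ref{eqv}), $v'(s)\le Cd(s)/\delta_z$ as long as $v(s)\le v(x)+1$. If $e^{2L}\eps_1$ is small enough, it follows that $v$ does not reach the value $v(x)+1$ in $J_L$, and that $\int_{J_L}v'\le Ce^{2L}\eps_1$. Since $v'\le1$, (\ref{eqH}) now yields
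$$
|H(w)-v(x)|+|H(w')-v(x)|\le C\big(e^{2L}\eps_1+e^{-L/3}\big).
$$
Taking $L$ large and then $\eps_1$ small, we get $|\log(U(w')/U(w))|\le\eta$.

\textit{Case 2: $d(w^*)\ge\eps_1\delta_z$.} Join $w$ to $w'$ in $\Sigma$ by a path whose image has length at most $Q\eps\delta_z$. If this path leaves $D(w,at^*)$, it has a piece of diameter at least $at^*$ inside $D(w^*,2t^*)$. Lemma~\ref{lemalength}.(i) then gives $Q\eps\ge k(a)\eps_1$. So, once $\eps<k(a)\eps_1/Q$, we have $|w'-w|\le at^*\le2ar$. Since $U$ is positive and harmonic in $D(w,\eps_0r/4)$, Harnack's inequality gives $|\log(U(w')/U(w))|\le\eta$, provided $a$ is small in terms of $\eta$ and $\eps_0$.

Hence $u$ is slowly oscillating, and Theorem~\ref{teorBang} provides the flat function.
\end{proof1}

\section{Generalizations of the Salinas--Korenbljum theorem}\label{sectappl}

Put $\Theta(s)=\int_s^\infty\delta(e^\sigma)\,d\sigma$. By Definition~\ref{defiseq}, $c\,\delta(e^{v_j})(v_{j+1}-v_j)\le d(j)$. So an unbounded characteristic sequence satisfies
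\begin{equation}\label{eqtail}
c\,\Theta(v_n(c))\le\sum_{j\ge n}d(j),\qquad n\in\N_0 .
\end{equation}

\subsection{Conical points and an area test}

\begin{defi}
The point $0$ is \textit{conical} for $G$ if $|\ph(x)|\le C\,d(x)$ for all $x\ge0$.
\end{defi}

\begin{rema}\label{remaconical}
This holds whenever $G$ contains a sector with vertex at $0$, and in particular for sectorial regions. Indeed, in that case $\ph(0)$ is joined to $0$ by a path $\Gamma$ on which $|z|\le C\dist(z,\partial G)$. Each of the arcs $\ph(\R\pm i\pi/2)$ has harmonic measure $1/2$ at $\ph(x)$, so by (\ref{eqBeurling}) both meet $D(\ph(x),Cd(x))$. By regularity, they are joined in $G$ by a path through $\ph(x)$ of length at most $Cd(x)$. For large $x$ this path separates $\ph(0)$ from $0$. It therefore meets $\Gamma$, and $|\ph(x)|\le Cd(x)$ follows.
\end{rema}

At a conical point, Lemma~\ref{lemalength}.(ii) with $w=n$ and $w'\to+\infty$ gives
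\begin{equation}\label{eqJohn}
\sum_{j\ge n}d(j)\le C\,d(n),\qquad n\in\N_0 .
\end{equation}
As a consequence, the second entry in $\Phi_n$ can be discarded.

\begin{lemma}\label{lemaconical}
Suppose that $0$ is conical and that $\AM(G)$ is not quasianalytic at $0$. Then there is $c$ such that $v_n=v_n(c)$ satisfies $d(n)\ge c\,\delta(e^{v_n})$ for all $n$. Hence $v_n\ge n/2$ and, with $T_n=T_n(c,v_n)$ and $a_n=e^{v_n-n}$,
\begin{equation}\label{eqan}
a_{n+1}=a_ne^{-c|T_n|},\qquad\text{and}\qquad\sum_{n=0}^\infty a_n^\sigma|T_n|<\infty\quad\text{for every }\sigma>0 .
\end{equation}
\end{lemma}

\begin{proof1}
Take $c_1$ with $v_n(c_1)\to\infty$. By (\ref{eqtail}) and (\ref{eqJohn}), $\delta(e^{v_n(c_1)+1})\le Cd(n)$. By Remark~\ref{remacomp}.(ii), $v_n(c)\ge v_n(c_1)+1$ for all small $c$, and the first assertion follows. It implies $v_{n+1}=v_n+1-c|T_n|$. Finally, $a_n^\sigma|T_n|\le C(a_n^\sigma-a_{n+1}^\sigma)$, and this telescopes.
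\end{proof1}

\begin{theo}[Area test]\label{teorarea}
Let $\M$ be a weight sequence and $G$ a regular domain with $0\in\partial G$. For $c>0$, put
$$
T(c)=\{w=x+iy\in\Sigma:\ x\ge0,\ e^x\cos y\le c\,M(c/d(w))\}.
$$
\begin{itemize}
\item[(a)] If $|T(c)|<\infty$ for some $c>0$, then $\AM(G)$ is not quasianalytic at $0$.
\item[(b)] The converse holds if $0$ is conical and $\M$ is strongly non-quasianalytic (for instance, strongly regular).
\end{itemize}
\end{theo}

\begin{proof1}
Note that $T(c)=\{w\in\Sigma:x\ge0,\ d(w)\le c\,\delta(e^x\cos y/c)\}$.

(a) Let $\ell=1+|\log c|$. If $d(n)\le ce^{-\pi}\delta(e^{n+\ell})$, then by (\ref{eqKoebe}) the right half of $D(n,\pi/4)$ lies in $T(c)$. This can happen for only finitely many $n$. So, for small $c_1\le c$, we have $d(n)\ge c_1\delta(e^{n+\ell})$ for all $n$. Whenever $v\ge n+\ell$, it follows that $T_n(c_1,v)\subset T(c)$ and $\Phi_n(c_1,v)\ge1-c_1|T(c)\cap R_n|$. If moreover $1/c_1\ge\ell+c_1|T(c)|$, induction gives $v_n(c_1)\ge n+\ell$ for all $n$, and Theorem~\ref{tpral} applies.

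(b) By (\ref{eqsnq}), $\log(k/2)/m_{kn}\le B/m_n$ for all integers $k,n\ge1$. So there is $k$ with $m_{kn}\ge2m_n$ for $n\ge1$. Then $\nu(2r)\le k\nu(r)$ for $r\ge m_0$, and $M(2r)\le kM(r)+M(2m_0)$. By iteration, there are $C_0,\ga>0$ with
\begin{equation}\label{eqdecay}
\delta(s\lambda)\le C_0s^{-\ga}\delta(\lambda),\qquad s,\lambda\ge1 .
\end{equation}
Take $c$, $v_n$, $T_n$ and $a_n$ from Lemma~\ref{lemaconical}. Let $\sigma=\ga/(\pi+\ga)$ and $\Lambda_n=(a_0/a_n)^\sigma\ge1$. Choose $c'>0$ with $c'\le2/(\pi a_0)$ and $c'C_0<ce^{-2}$.

Let $w\in T(c')\cap R_n$ be such that $\lambda:=e^{v_n}t(w)\ge1$. Then $d(w)\le c'\delta(\lambda a_0/a_n)$. For $1\le\Lambda\le\Lambda_n$ with $\Lambda t(w)\le\pi/2$, let $w_\Lambda$ be the point of $[w,\Re w]$ with $t(w_\Lambda)=\Lambda t(w)$. By (\ref{eqKoebe}) and (\ref{eqdecay}),
$$
d(w_\Lambda)\le\Lambda^\pi d(w)\le c'C_0\,\Lambda^{\pi+\ga}(a_n/a_0)^{\ga}\,\delta(\Lambda\lambda)<ce^{-2}\,\delta\big(e^{v_n}t(w_\Lambda)\big).
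$$
So $w_\Lambda\in T_n$. Moreover, $w_\Lambda$ is not real, since $d\ge ce^{-2}\delta(e^{v_n})$ on $[n,n+1]$. Therefore $\Lambda_nt(w)<\pi/2$, and $w_{\Lambda_n}$ is defined. The map $w\mapsto w_{\Lambda_n}$ is injective and multiplies areas by $\Lambda_n$. Hence
$$
|T(c')\cap R_n|\le2e^{-v_n}+(a_n/a_0)^\sigma|T_n|,
$$
which is summable by Lemma~\ref{lemaconical}.
\end{proof1}

\begin{exam}\label{examfractal}
Suppose that, near $0$, $G$ coincides with a domain $G_\infty$ that is bounded by a Jordan curve through $0$ and $\infty$ and is invariant under $z\mapsto qz$, where $0<|q|<1$. This is the case at a vertex of the von Koch snowflake. A conformal map $\ph_\infty:\Sigma\to G_\infty$ sending $+\infty$ to $0$ and $-\infty$ to $\infty$ satisfies $\ph_\infty(w+\ell)=q\ph_\infty(w)$ for some $\ell>0$. Put $\alpha=\ell^{-1}\log(1/|q|)$; for a sector, $\pi\alpha$ is the opening.

By Schwarz reflection, $\ph_\infty^{-1}\circ\ph$ preserves areas, $e^x$ and $\cos y$ up to bounded factors near $+\infty$. So we may work with $\ph_\infty$ and the corresponding function $d$. By periodicity, $0$ is conical.

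Consider the strongly regular sequence $\M_{\alpha,\beta}=(n!^\alpha\prod_{j=0}^n\log^\beta(e+j))_{n}$, with $\beta>0$. For large $r$ it has $M(r)\asymp r^{1/\alpha}(\log r)^{-\beta/\alpha}$. For $0\le x<\ell$ and large integers $k$, the condition $w+k\ell\in T(c)$ reads, up to a bounded factor,
$$
k+\log^+(1/d(w))\le\big(d(w)\cos^\alpha y\big)^{-1/\beta}.
$$
The logarithm is integrable by (\ref{eqKoebe}). Counting the admissible $k$, we see that $\mathcal{A}_{\M_{\alpha,\beta}}(G)$ contains nontrivial flat functions if, and only if,
$$
\int_{-\pi/2}^{\pi/2}\int_0^\ell\frac{dx\,dy}{|\ph_\infty'(x+iy)|^{1/\beta}\,(\cos y)^{(\alpha+1)/\beta}}<\infty .
$$
For a sector this is $\beta>\alpha+1$, in agreement with~\cite{Sanz}. If $\int_0^\ell|\ph_\infty'|^{-1/\beta}dx\asymp(\cos y)^{-B}$, the condition becomes $(\alpha+1)/\beta+B<1$.
\end{exam}

\subsection{Lipschitz domains}

For Lipschitz boundaries no assumption on $\M$ is needed, and only the values of $\ph$ on the real axis matter. We denote by $\widehat M(r)=\sup_n\log(r^n/(n!M_n))$ the function associated with $(n!M_n)_{n\in\N_0}$.

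\begin{theo}\label{teorLip}
Let $\M$ be a weight sequence. Let $G$ be a regular domain that coincides, near $0\in\partial G$, with one side of a Lipschitz graph. Then $\AM(G)$ is quasianalytic at $0$ if, and only if,
\begin{equation}\label{eqLip}
\int_0^\infty\widehat M\Big(\frac{e^x}{|\ph(x)|}\Big)\,e^{-x}\,dx=\infty .
\end{equation}
\end{theo}

\begin{proof1}
For $r>0$, define $N=N(r)>0$ by $N/\delta(N)=r$, that is, $N=M(r/N)$. Then $N(r)$ increases and $N(r)/r$ decreases. Writing $r^n/(n!M_n)=(N^n/n!)\,(r/N)^n/M_n$, we get $\widehat M(r)\le2N$. Conversely, the concave sequence $\log((r/N)^j/M_j)$ vanishes at $j=0$ and attains its maximum $N$ at some $j=n$. If $n\le N$, the term of index $n$ gives $\widehat M(r)\ge N$. Otherwise, the term of index $j=\lfloor N\rfloor$ gives $\widehat M(r)\ge\log(j^j/j!)\ge(N-2)\log2$. So $\widehat M\asymp N$ at infinity. By Remark~\ref{remaconical}, $|\ph(x)|\asymp d(x)$ for $x\ge0$. Thus the integral in (\ref{eqLip}) converges if, and only if,
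\begin{equation}\label{eqseries}
\sum_{n=0}^\infty e^{-n}N(r_n)<\infty,\qquad r_n=e^n/d(n).
\end{equation}

We next estimate $|T_n(c,v)|$. The map $\phi(\zeta)=\ph(-\log\zeta)$ sends the right half-plane onto $G$. After a rotation, $|\arg\phi'|\le\theta_0<\pi/2$ near $\zeta=0$. This is classical for the unbounded domain on one side of a Lipschitz graph (see~\cite[\S1]{Kenig}), and it passes to $G$ by Schwarz reflection. Take $p>1$ with $p\theta_0<\pi/2$. On a half-strip $x>x_0$, both $|\phi'(e^{-w})|$ and $|\phi'(e^{-w})|^{-p}$ are comparable to positive harmonic functions. By the Poisson representation, such a function $U$ satisfies $\int_n^{n+1}U(x+iy)\,dx\le CU(n)$ for $n\ge x_0+1$ and all $y$. So, by (\ref{eqKoebe}), the function $g(w)=d(n)\cos y/d(w)$ on $R_n$ satisfies
\begin{equation}\label{eqmeans}
\int_n^{n+1}\Big(g(x+iy)^p+\frac1{g(x+iy)}\Big)\,dx\le C,\qquad|y|<\pi/2,\ n\ge x_0+1 .
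\end{equation}
A point $w\in R_n$ belongs to $T_n(c,v)$ exactly when $e^v\cos y\le N(c\,g(w)e^v/d(n))$. Put $\tau=e^{-v}N(ce^v/d(n))$. Then $\cos y\le\tau\max\{1,g(w)\}$ is necessary for this, and $\cos y\le\tau\min\{1,g(w)\}$ is sufficient. Applying Chebyshev's inequality to (\ref{eqmeans}) for each $y$, and integrating in $y$, we obtain
\begin{equation}\label{eqareaLip}
\min\{\tau,1\}/C\le|T_n(c,v)|\le C\tau,\qquad n\ge x_0+1 .
\end{equation}

Suppose (\ref{eqseries}) holds. Then $|T(1)|\le\sum_n|T_n(1,n)|<\infty$, and Theorem~\ref{teorarea}.(a) gives flat functions.

Conversely, suppose there are nontrivial flat functions, and take $c$, $v_k$, $T_k$ and $a_k$ from Lemma~\ref{lemaconical}. The inequality $d(k)\ge c\delta(e^{v_k})$ means that the corresponding $\tau$ is at most $1$. So (\ref{eqareaLip}) gives, for large $k$,
\begin{equation}\label{eqak}
e^{-k}N(a_kr_k)\le C\,a_k|T_k| .
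\end{equation}
By (\ref{eqJohn}), there is $\ga>0$ such that $e^{(1+\ga)(k-n)}\le Cr_k/r_n$ for $k\ge n$. The sequence $a_kr_k=e^{v_k}/d(k)$ tends to infinity, and it grows at most by a factor $e^3$ at each step. For large $n$, let $k=k(n)$ be the first index with $a_kr_k\ge r_n$. Then $k(n)\to\infty$ and $r_k/r_n\le e^3/a_k$, so that
$$
e^{k-n}\le C\,a_k^{-1/(1+\ga)} .
$$
(When $k<n$ this is trivial, since $a_k\le a_0$.) Summing a geometric series and using (\ref{eqak}), we find, for large $k$,
$$
\sum_{n:\,k(n)=k}e^{-n}N(r_n)\le C\,a_k^{-1/(1+\ga)}\,e^{-k}N(a_kr_k)\le C\,a_k^{\ga/(1+\ga)}|T_k| .
$$
Now (\ref{eqseries}) follows from (\ref{eqan}).
\end{proof1}

\begin{rema}
For a bounded sector of opening $\pi\ga$, $0<\ga<2$, one has $|\ph(x)|\asymp e^{-\ga x}$. So (\ref{eqLip}) becomes $\int^\infty\widehat M(r)\,r^{-1-1/(\ga+1)}dr=\infty$, which amounts to (\ref{eqSK}) by the analogue of (\ref{eqM}) for $\widehat M$. Theorem~\ref{teorLip} also applies to every bounded convex domain, the case settled in geometric terms in~\cite{Yulmukhametov}.
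\end{rema}

\subsection{Cusps}

At a cusp the second entry in $\Phi_n$ is essential. The answer is given by the speed of convergence of the Denjoy--Carleman series.

\begin{theo}\label{teorcusp}
Let $\M$ be a weight sequence, $a>0$ and $G=\{z:0<\Re z<1,\ |\Im z|<(\Re z)^{1+a}\}$. Then $\AM(G)$ contains a nontrivial function that is flat at $0$ if, and only if,
\begin{equation}\label{eqcusp}
\sigma_n:=\sum_{j\ge n}\frac1{(j+1)m_j}=O\big((\log n)^{-1/a}\big),\qquad n\to\infty .
\end{equation}
\end{theo}

\begin{proof1}
By (\ref{eqM}), for $j\ge1$ we have $M(em_j)\ge j+1$ and $M(\min\{m_j,m_0e^j\})\le j^2$. So $\delta(j+1)\ge1/(em_j)$ and $\delta(j^2)\le1/m_j+e^{-j}/m_0$. It follows that $\sigma_n\le e\,\Theta(\log n)$ and $\Theta(2\log n)\le4\sigma_n+Ce^{-n}$. Hence (\ref{eqcusp}) is equivalent to $\Theta(s)=O(s^{-1/a})$.

The domain is regular, since any two of its points can be joined by a horizontal and a vertical segment. Take $\ph$ real on $\R$. For $x\ge0$ we have $-\ph'(x)\asymp d(x)\asymp\ph(x)^{1+a}$. Thus $\ph(x)^{-a}\asymp1+x$ and $d(n)\asymp(n+1)^{-1-1/a}$.

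If some characteristic sequence is unbounded, then (\ref{eqtail}) and $v_n\le n+1/c$ give $\Theta(n+1/c)\le Cn^{-1/a}$, as required.

Conversely, suppose that $\Psi(s):=\Theta(s)+s^{-1/a}\le C_1s^{-1/a}$ for all $s>0$. For $L>0$, define $s_n$ by $\Psi(s_n)=L(n+1)^{-1/a}$. Then $s_n$ increases to infinity, $s_n\le(C_1/L)^a(n+1)$, and
$$
(s_{n+1}-s_n)\Big(\delta(e^{s_{n+1}})+\frac1a\,s_{n+1}^{-1-1/a}\Big)\le\Psi(s_n)-\Psi(s_{n+1})\le\frac La\,(n+1)^{-1-1/a}.
$$
The second summand gives $s_{n+1}-s_n\le CL^{-a}$, and we fix $L$ so that this is at most $1/2$. The first summand then gives $s_{n+1}-s_n\le Cd(n)/\delta(e^{s_n+1})$. So $s_{n+1}-s_n\le\Phi_n(c,s_n+1)$ for small $c$. By Remark~\ref{remacomp}.(ii), $v_n(c)\ge s_n+1\to\infty$ for small $c$, and Theorem~\ref{tpral} applies.
\end{proof1}

\begin{exam}
For $m_n=\log^\beta(e+n)$, $\beta>0$, the class is quasianalytic in every sector by (\ref{eqSK}), and it is non-quasianalytic on an interval exactly when $\beta>1$. In the cusp above it contains nontrivial flat functions exactly when $\beta\ge1+1/a$, the endpoint being included.
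\end{exam}

\end{document}
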